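# A short proof of the functorial product for GL₂ × GL₃

Claude

*Autonomous unpublished manuscript*

## Introduction

This paper gives a shorter proof of the theorem of Kim and Shahidi [KS2] that the tensor product of cusp forms on $\mathrm{GL}_2$ and $\mathrm{GL}_3$ is automorphic on $\mathrm{GL}_6$. The proof works over any number field and identifies the lift at every place.

Let $F$ be a number field with adèle ring $\mathbb A$. Let $\pi_1,\pi_2$ be unitary cuspidal representations of $\mathrm{GL}_2(\mathbb A)$ and $\mathrm{GL}_3(\mathbb A)$, with local Langlands parameters $\varphi_{1v},\varphi_{2v}$. Write $\pi_{1v}\boxtimes\pi_{2v}$ for the representation with parameter $\varphi_{1v}\otimes\varphi_{2v}$, and $\pi_1\boxtimes\pi_2$ for the restricted tensor product of these.

**Theorem A** (Kim–Shahidi). *The representation $\pi_1\boxtimes\pi_2$ is automorphic. It equals an irreducible induced representation $\mathrm{Ind}(\sigma_1\otimes\cdots\otimes\sigma_k)$, with $\sigma_i$ unitary cuspidal on $\mathrm{GL}_{n_i}(\mathbb A)$ and every $n_i>1$. The partition $(n_i)$ is $(2,2,2)$ or $(2,4)$ exactly when $\pi_2$ is a twist of $\mathrm{Ad}(\pi_1)$ by a Hecke character.*

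The symmetric cube follows, as in [KS2].

**Theorem B** (Kim–Shahidi). *For $\pi$ cuspidal on $\mathrm{GL}_2(\mathbb A)$, the representation $\mathrm{Sym}^3\pi=\bigotimes_v\mathrm{Sym}^3\pi_v$ is automorphic. It is cuspidal if $\pi$ is neither dihedral nor tetrahedral.*

We keep the global strategy of [KS2]. The converse theorem is applied to $L$-functions coming from Eisenstein series on groups of type $A_4,D_5,E_6,E_7$, and a highly ramified twist removes the poles, an idea due to Kim [Ki1]. Most of the work in [KS2] goes into two local problems, and these are what we simplify.

The first is to pass from partial to complete $L$-functions. In [KS2, §4] this requires Shahidi's local $L$-factors, and a case-by-case proof of his conjecture on tempered $L$-functions for groups of type $D$ and $E$. We never introduce those $L$-factors. We work with Artin factors throughout and prove one inequality: the unnormalized intertwining operator has at least the poles of the Artin factor (Proposition 3.1). Only roots on which the exponent is nonpositive matter, and these always give rank-one operators of general linear groups. Factoring into rank-one operators to prove nonvanishing is familiar from [Z], [KS1] and [KS2]. The gain is that no other rank-one operator has to be normalized.

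The second is to identify the lift at dyadic places. In [KS2, §5], base change and a local converse theorem for $\mathrm{GL}_6$ determine it up to a quadratic twist $\omega$. Bushnell and Henniart [BH] then exclude the twist with a test representation of degree one or three, built from the theory of types and the conductor formula for pairs. We test against twists of $\tilde\pi_2$ itself. In the critical case, $\varphi_{2v}\otimes\varphi_{2v}^\vee$ is the sum of the trivial character and an $\omega$-invariant representation. The invariant part cancels, and the Jacquet–Langlands converse theorem for $\mathrm{GL}_2$ settles what remains (Proposition 5.3). We need no types, conductors, nonnormal base change, or local converse theorem for $\mathrm{GL}_6$.

Later general theorems allow parts of [KS2] to be replaced by citations. The tempered $L$-function conjecture is proved in [HO], and Jacquet's local converse conjecture, proved in [C] and [JLi], can stand in for [BH]. Those theorems contain the two difficulties, and we use none of them. No result of [KS2] or [BH] is assumed.

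Section 1 states the results we quote. It also chooses the groups so that the Levi subgroup is exactly $\mathrm{GL}_2\times\mathrm{GL}_3\times\mathrm{GL}_n$. Sections 2 and 3 construct a weak lift, using the inequality proved in Section 4. Theorems A and B are proved in Sections 5 and 6.

## 1. Preliminaries

Cuspidal representations and Hecke characters are taken to be unitary. We fix a nontrivial character $\psi$ of $F\backslash\mathbb A$ and omit it from local factors. The letter $T$ denotes a finite set of places containing the archimedean ones and those where the data ramify. The symbol $L^T$ denotes the Euler product outside $T$.

**(I) Parameters** ([HT], [He1], [La4]). The local Langlands correspondence $\tau\mapsto\varphi(\tau)$ respects twists, duals, central characters, and the $L$- and $\varepsilon$-factors of pairs. The factor
$$\gamma(s,\varphi)=\varepsilon(s,\varphi)L(1-s,\varphi^\vee)/L(s,\varphi)$$
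is multiplicative in direct sums and does not depend on the monodromy operator. Local $L$-factors have no zeros, and those of tempered parameters are holomorphic for $\mathrm{Re}\,s>0$. In residue characteristic $p$, an irreducible representation of the Weil group of prime degree different from $p$ is induced from a character [Ta, §2.2].

**(II) Isobaric sums** ([JS], [JPS2], [La2], [Sh1], [Sh2]). We call $\sigma_1\boxplus\cdots\boxplus\sigma_k=\mathrm{Ind}(\bigotimes\sigma_i)$, with the $\sigma_i$ unitary cuspidal, *isobaric*. It is irreducible and automorphic, and almost all of its components determine the $\sigma_i$. Every automorphic representation is a constituent of some $\mathrm{Ind}(\bigotimes\sigma_i|\det|^{t_i})$ with $t_i\in\mathbb R$.

For isobaric $\Pi,\Pi'$ we have
$$L^T(s,\Pi\times\Pi')=\prod_{v\in T}\gamma\big(s,\varphi(\Pi_v)\otimes\varphi(\Pi'_v)\big)\,L^T(1-s,\tilde\Pi\times\tilde\Pi').\tag{1.1}$$
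The order of the pole of $L^T(s,\Pi\times\tilde\Pi')$ at $s=1$ is the number $\langle\Pi,\Pi'\rangle$ of pairs of isomorphic summands. If $\sigma$ is cuspidal and $a_v(\sigma)$ is the trace of its Satake parameter, then $\sum_v|a_v(\sigma)|^2q_v^{-s}$ converges for $s>1$.

**(III) Earlier lifts.** The following exist and have the expected parameters at every place.

- Base change $\Pi\mapsto\Pi_E$ and automorphic induction $I_E^F$ of isobaric representations, for $E/F$ cyclic of prime degree ([AC], [He2], [He3]).
- The isobaric representation of $\mathrm{GL}_3(\mathbb A)$ induced from a Hecke character of any cubic extension [JPS1, §14].
- The isobaric lift $\mathrm{Ad}(\pi)$ of a cuspidal $\pi$ on $\mathrm{GL}_2$. It is cuspidal unless $\pi$ is dihedral [GJ].
- The automorphic product $\pi\boxtimes\pi'$ of two cuspidal representations of $\mathrm{GL}_2(\mathbb A)$ ([R1, Theorem M and §4.3]; see also [Ki2]).

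**(IV) Globalization.** Let $v$ be finite. Every finite extension of $F_v$ is $F'\otimes_FF_v$ for some number field $F'\supset F$. Every unitary character of $F_v^\times$ extends to a Hecke character. Every unitary supercuspidal representation of $\mathrm{GL}_n(F_v)$ is a component of a cuspidal representation unramified at all other finite places [Sh5, Proposition 5.1].

**(V) Converse theorems.** Call a complete $L$-function *nice* if it and its dual are entire, are bounded in vertical strips, and satisfy the standard functional equation.

Let $\Pi'$ be an irreducible admissible representation of $\mathrm{GL}_6(\mathbb A)$, with automorphic central character and with $L(s,\Pi')$ absolutely convergent in a half-plane. Let $S$ be a finite set of finite places. Suppose $L(s,\Pi'\times\sigma)$ is nice for all cuspidal $\sigma$ on $\mathrm{GL}_n$, $n\le4$, unramified in $S$. Then $\Pi'$ agrees outside $S$ with an automorphic representation [CP, Theorem 2].

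Locally, two supercuspidal representations of $\mathrm{GL}_2(F_v)$ with the same central character are isomorphic if their $\gamma$-factors agree under every character twist [JL, Corollary 2.19].

**(VI) Unitary generic representations** ([Tad], [V]). At any place, an irreducible unitary generic representation of $\mathrm{GL}_m(F_v)$ is a full induced representation $\mathrm{Ind}(\bigotimes_A\delta_A|\det|^{e_A})$. Here $A$ runs over consecutive blocks of $\{1,\dots,m\}$, and the $\delta_A$ are unitary discrete series. The $e_A$ are nonincreasing and satisfy $|e_A|<1/2$. Blocks with nonzero exponent occur in pairs of equal size and opposite exponent.

**(VII) Intertwining operators** ([A1, §1], [Sh1], [W, IV]). For parabolic subgroups $Q,Q'$ with a common Levi factor, let $J_{Q'|Q}$ be the standard unnormalized operator. We regard it as a meromorphic family in the compact picture, acting on vectors finite under a maximal compact subgroup.

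It is compatible with induction in stages, and it is the product of rank-one operators along any minimal gallery from $Q$ to $Q'$. For twists of tempered data, it is holomorphic and nonzero wherever the real exponent is positive on all coroots separating $Q$ from $Q'$. For a maximal parabolic $P$, the one-parameter family $J_{\bar P|P}(s)$ may have poles but vanishes at no point.

For unitary discrete series $\delta,\delta'$ of $\mathrm{GL}_p(F_v)$ and $\mathrm{GL}_q(F_v)$, let $J(z)$ be the operator on $\mathrm{GL}_{p+q}$ attached to $\delta|\det|^z\otimes\tilde\delta'$. Then
$$L(z,\delta\times\delta')^{-1}J(z)\ \text{ is holomorphic and invertible for }|\mathrm{Re}\,z|<1.\tag{1.2}$$
Indeed, the normalized operator is holomorphic for $\mathrm{Re}\,z>-1$ [MW2, Proposition I.10], and its inverse is the opposite normalized operator at $-z$. The other normalizing factors, $L(1+z,\delta\times\delta')$ and $\varepsilon$, are finite and nonzero in the strip.

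**(VIII) Eisenstein series.** Let $P=MN$ be a maximal parabolic subgroup of a split reductive group $H$, and let $\alpha$ be the simple root in $N$. Choose $\nu\in X^*(M)\otimes\mathbb Q$ with $\langle\nu,\alpha^\vee\rangle=1$. Let $r_j$ be the representation of $\hat M$ on the span of the root spaces of $\hat H$ with $\langle\nu,\beta^\vee\rangle=j$. (Shahidi's conventions replace $r_j$ by its dual.) Let $\pi$ be a globally generic cuspidal representation of $M(\mathbb A)$, and put $J_v(s)=J_{\bar P|P}(\pi_v\otimes|\nu|^s)$.

Suppose that no element of $H(F)\smallsetminus M(F)$ normalizing $M$ carries $\pi$ to a twist of itself by a character of $M(\mathbb A)/M(\mathbb A)^1$. Then the Eisenstein series is holomorphic for $\mathrm{Re}\,s\ge0$ ([La1], [MW1, IV.3.12], [Ki1, Proposition 2.1]). Its constant term and its Whittaker coefficient ([Sh1], [Sh4]) show that
$$\prod_{j\ge1}\frac{L^T(js,\pi,r_j)}{L^T(1+js,\pi,r_j)}\ \bigotimes_{v\in T}J_v(s)\qquad\text{and}\qquad\prod_{j\ge1}L^T(1+js,\pi,r_j)^{-1}\tag{1.3}$$
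are holomorphic for $\mathrm{Re}\,s\ge0$.

With or without that supposition, each $L^T(s,\pi,r_j)$ is a quotient of entire functions of finite order [GL, Theorem 2].

**The groups.** Let $M=\mathrm{GL}_a\times\mathrm{GL}_b\times\mathrm{GL}_n$ with $a\le2$, $b\le3$, $n\le4$. Denote the diagonal characters of the three factors by $x_i,y_j,z_k$. Add to the based root datum of $M$ one simple root and one simple coroot:
$$\alpha=x_a+y_b+z_n-(x_1+\dots+x_a),\qquad\alpha^\vee=(0,\dots,0,1;\ 0,\dots,0,1;\ 0,\dots,0,1).$$
Then $\langle\alpha,\alpha^\vee\rangle=2$, and $\alpha$ is joined by a simple edge to the last simple root, if any, of each factor. This Cartan matrix is of finite type. We thus obtain a split reductive group $G$ with a maximal parabolic subgroup $P=MN$.

Take $\nu$ to be the determinant of the third factor. We call $\langle\nu,\beta^\vee\rangle$ the *level* of a root $\beta$ or of its coroot. It is the coefficient of $\alpha$ in $\beta$. The representation $r_1$ is the tensor product of the three standard representations.

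For $(a,b)=(2,3)$ and $n=1,2,3,4$, the type of $G$ is $A_4,D_5,E_6,E_7$. Up to permutations within each factor, the coroots of $N$ are given by the first $n$ rows of the following table.

$$\begin{array}{c|ccl}
\text{level}&\mathrm{GL}_2&\mathrm{GL}_3&\mathrm{GL}_n\\\hline
1&(1,0)&(1,0,0)&(1,0,\dots)\\
2&(1,1)&(1,1,0)&(1,1,0,\dots)\\
3&(2,1)&(1,1,1)&(1,1,1,0,\dots)\\
4&(2,2)&(2,1,1)&(1,1,1,1)
\end{array}\tag{1.4}$$

To see this, note that reflection in $\alpha$ carries row $i<n$ to a permutation of row $i+1$. The resulting totals $6,15,29,53$ are the numbers of roots in $N$.

**(IX) Shahidi's $\gamma$-factors** [Sh5, Theorem 3.5]. The pair $(G,M)$ and $r_1$ attach a factor $\gamma^{\rm Sh}(s,\tau_1\times\tau_2\times\tau_3)$ to each irreducible generic representation $\tau_1\otimes\tau_2\otimes\tau_3$ of $M(F_v)$. It is multiplicative in each variable with respect to parabolic induction, and twisting a variable by $|\det|^t$ shifts $s$ by $t$. For cuspidal $\pi$ on $M(\mathbb A)$,
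$$L^T(s,\pi,r_1)=\prod_{v\in T}\gamma^{\rm Sh}(s,\pi_v)\,L^T(1-s,\tilde\pi,r_1).\tag{1.5}$$

Call a triple *matched* if
$$\gamma^{\rm Sh}(s,\tau_1\times\tau_2\times\tau_3)=\gamma\big(s,\varphi(\tau_1)\otimes\varphi(\tau_2)\otimes\varphi(\tau_3)\big).$$
This holds if $v$ is archimedean [Sh3]. It also holds if $\min(a,b,n)=1$, by [Sh2] and (I).

At a finite place, multiplicativity of both sides reduces matching to the triples formed from the supercuspidal supports, twisted to be unitary. In particular, *a triple is matched if one of its members is a constituent of a principal series.*

## 2. A result on partial $L$-functions

In Sections 2–4 we take $(a,b)=(2,3)$. Let $\pi=\pi_1\otimes\pi_2\otimes\sigma$ be cuspidal on $M(\mathbb A)$, with central character $\omega_\pi$.

For $1\le d\le n$, let $\zeta_d$ be the sum of the coroots of levels $d,2d,\dots$. This is a central cocharacter of $M$. Call $\pi$ *regular* if each Hecke character $(\omega_\pi\circ\zeta_d)^2$ is ramified at some finite place. If $\pi$ is regular, so is $\tilde\pi$.

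The next argument is Shahidi's induction [Sh4], in the form given to it in [A2] and [KS2, §2]. For partial $L$-functions it needs no local hypothesis.

**Proposition 2.1.** *If $\pi$ is regular, then $L^T(s,\pi,r_1)\bigotimes_{v\in T}J_v(s)$ is holomorphic for $\mathrm{Re}\,s\ge1/2$.*

*Proof.* The roots whose level is divisible by $d$ define a split reductive subgroup $G_d\subset G$ in which $M$ is a maximal Levi subgroup. Its representations in (VIII), formed with $\nu/d$, are $r_d,r_{2d},\dots$. An element of $G_d\smallsetminus M$ normalizing $M$ interchanges the two parabolic subgroups with Levi factor $M$, so it inverts $\zeta_d$. By regularity, (1.3) therefore applies to every $G_d$.

Put $\ell_d(s)=L^T(s,\pi,r_d)$. We show by descending induction on $d$ that $\ell_d$ is holomorphic for $\mathrm{Re}\,s\ge1/2$ and nonzero for $\mathrm{Re}\,s\ge1$.

For $j\ge2$ and $\mathrm{Re}\,s\ge1/2$, the values $\ell_{dj}(js)$ and $\ell_{dj}(1+js)$ are finite and nonzero by induction. The first expression in (1.3), for $G_d$, then shows that
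$$\frac{\ell_d(s)}{\ell_d(1+s)}\bigotimes_{v\in T}J_v^{G_d}(s)\tag{2.1}$$
is holomorphic for $\mathrm{Re}\,s\ge1/2$. The local operators vanish nowhere, so $\ell_d(s)/\ell_d(1+s)$ is holomorphic there. Moving left in unit steps from the half-plane of convergence, we find that $\ell_d$ is holomorphic there too.

Now multiply the second expression in (1.3) by $\prod_{j\ge2}\ell_{dj}(1+js)$. This shows that $\ell_d(1+s)^{-1}$ is holomorphic for $\mathrm{Re}\,s\ge0$, and completes the induction.

Finally take $d=1$ and multiply (2.1) by $\ell_1(1+s)$. ∎

**Lemma 2.2.** *Given $\pi_1,\pi_2$ and a finite place $v_0$, there is a Hecke character $\chi$ such that $\pi_1\otimes\pi_2\otimes(\sigma\otimes\chi)$ is regular for every $n\le4$ and every cuspidal $\sigma$ on $\mathrm{GL}_n$ unramified at $v_0$.*

*Proof.* On the units at $v_0$, the character in question is $\eta\chi^{2c}$, where $c=\langle\nu,\zeta_d\rangle>0$. The character $\eta$ has finite order and depends only on $\pi_1,\pi_2,n,d$. There are finitely many pairs $(n,d)$, so any $\chi$ of sufficiently large order on these units will do. ∎

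## 3. The product for GL₂ × GL₃; a weak lift

The following local statement is proved in Section 4.

**Proposition 3.1.** *Let $v$ be any place, let $\tau_1\otimes\tau_2\otimes\tau_3$ be an irreducible unitary generic representation of $M(F_v)$, and let $\mathrm{Re}\,s_0\ge1/2$. The order of the pole of $J_v(s)$ at $s_0$ is at least that of $L(s,\varphi(\tau_1)\otimes\varphi(\tau_2)\otimes\varphi(\tau_3))$.*

**Proposition 3.2.** *Suppose that $\pi=\pi_1\otimes\pi_2\otimes\sigma$ is regular and that all its local triples are matched. Then $\Lambda(s)=L(s,(\pi_1\boxtimes\pi_2)\times\sigma)$ is nice.*

*Proof.* By (I), $\Lambda(s)$ is the product of $L^T(s,\pi,r_1)$ and the Artin factors at the places of $T$. Orders of poles add in a tensor product of operators. Hence Propositions 2.1 and 3.1 show that $\Lambda$ is holomorphic for $\mathrm{Re}\,s\ge1/2$. The same holds for its dual.

Since the triples are matched, (1.5) is the standard functional equation for $\Lambda$. Thus $\Lambda$ is entire, and by (VIII) it has finite order. It is bounded on vertical lines far to the right, and by the functional equation on those far to the left. The Phragmén–Lindelöf principle bounds it in vertical strips. ∎

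The next lemma is the argument of [KS2, Proposition 3.10], combined with the estimate from [R2] on which that argument rests.

**Lemma 3.3.** *Let $\pi_1,\pi_2$ be cuspidal on $\mathrm{GL}_2$ and $\mathrm{GL}_b$, where $b=2$ or $3$. An automorphic representation $\Pi$ that agrees with $\pi_1\boxtimes\pi_2$ almost everywhere is isobaric.*

*Proof.* Write $\Pi$ as a constituent of $\mathrm{Ind}(\bigotimes\sigma_i|\det|^{t_i})$. We must show that $t_i=0$.

For an unramified place $v$, let $e_v\ge0$ be the largest exponent occurring in $\pi_{1v}$ or $\pi_{2v}$. For almost all $v$, the exponents of $\Pi_v$ lie in $[-2e_v,2e_v]$, and those contributed by $\sigma_i|\det|^{t_i}$ have average $t_i$. So $e_v\ge|t_i|/2$.

By (VI), each $\pi_{jv}$ has at most one Satake eigenvalue of absolute value greater than $1$. Hence
$$\max_j|a_v(\pi_j)|\ge q_v^{|t_i|/2}-2.$$
If $t_i\ne0$, then (II) makes $\sum_vq_v^{|t_i|-s}$ converge for all $s>1$, which is false. ∎

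Call a pair $(\tau_1,\tau_2)$ *matched* if $(\tau_1,\tau_2,\tau_3)$ is matched for every irreducible generic $\tau_3$ on $\mathrm{GL}_n(F_v)$, $n\le4$.

**Theorem 3.4.** *There is an isobaric representation $\Pi$ of $\mathrm{GL}_6(\mathbb A)$ such that $\Pi_v\simeq\pi_{1v}\boxtimes\pi_{2v}$ at every place where $(\pi_{1v},\pi_{2v})$ is matched.*

*Proof.* By (IX), the places where the pair is not matched form a finite set $S_0$ of finite places. Choose a finite place $v_0\notin S_0$, put $S=S_0\cup\{v_0\}$, and take $\chi$ from Lemma 2.2.

Let $\sigma$ be cuspidal on $\mathrm{GL}_n$, $n\le4$, and unramified in $S$. The triple $(\pi_{1v},\pi_{2v},\sigma_v\otimes\chi_v)$ is matched for $v\notin S$ by the definition of $S_0$. It is matched for $v\in S$ because its third member is a principal series.

By Proposition 3.2, the converse theorem applies to $(\pi_1\boxtimes\pi_2)\otimes\chi$. Untwisting gives an automorphic $\Pi$ that agrees with $\pi_1\boxtimes\pi_2$ outside $S$. It is isobaric by Lemma 3.3, and therefore independent of $v_0$. A second choice of $v_0$ shows that it also has the right component at the first. ∎

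## 4. Proof of Proposition 3.1

Write $\tau_1,\tau_2,\tau_3$ as in (VI), using the letters $A,B,C$ for their respective blocks. The blocks define a standard parabolic subgroup $Q_M\subset M$ with Levi factor $M_0$. Then $J_v(s)=J_{Q'|Q}$, where $Q=Q_MN$ and $Q'=Q_M\bar N$. The inducing datum is a discrete series of $M_0(F_v)$ twisted by the exponent $e+s\nu$, where
$$e=(a_1,a_2;\ b_1,b_2,b_3;\ c_1,\dots,c_n).$$
Each of the three strings is nonincreasing, symmetric about $0$, and contained in $(-\frac12,\frac12)$.

Put $x=\mathrm{Re}\,s_0$ and $\lambda=e+x\nu$. Call a root $\beta$ of $N$ *low* if $\langle\lambda,\beta^\vee\rangle\le0$.

Let $Q^+$ be the parabolic subgroup with Levi factor $M_0$ whose chamber contains $\lambda-\epsilon\nu+\epsilon^2\rho_{Q_M}$ for small $\epsilon>0$. Then $Q^+\cap M=Q_M$, and the roots of $N$ in $Q^+$ are exactly those that are not low. No wall is crossed twice on the way from $Q$ through $Q^+$ to $Q'$, so
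$$J_v(s)=J_{Q'|Q^+}(s)\,J_{Q^+|Q}(s).\tag{4.1}$$

The left factor is holomorphic and nonzero at $s_0$ by (VII). The right factor is a product of rank-one operators, one for each wall defined by a low root. The operator for the wall of $\beta$ is induced from the Levi subgroup $M_\beta$ whose coroots are those in the rational span of $\beta^\vee$ and the coroots of $M_0$. We identify these operators from table (1.4).

*Level one.* The nonzero coordinates of $\beta^\vee$ lie in three blocks $A,B,C$. Put $z=s+e_A+e_B+e_C$. If $\beta$ is low, then $-1<\mathrm{Re}\,z\le0$ at $s_0$. Since $x+e_C>0$, one of $e_A,e_B$ is nonzero. In $\mathrm{GL}_2$ or $\mathrm{GL}_3$, a block with nonzero exponent has size one, so $|A|=1$ or $|B|=1$.

A coroot of $M_\beta$ of level $i>0$ has coordinate sum $i$ on each of $A,B,C$, and sum $0$ on every other block. In (1.4) the coordinates are nonnegative and differ by at most one within each factor. The block of size one therefore forces $i=1$. Thus the wall belongs to the triple $(A,B,C)$ alone, and the simple factor of $M_\beta$ containing $\beta$ is of type $A$.

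Suppose $|A|=1$; the other case is symmetric. Put $p=|B|$ and $q=|C|$. The homomorphism $\mathrm{SL}_{p+q}\to M_\beta$ onto this factor is given on the block diagonal subgroup by
$$(g,h)\longmapsto(\det g,\ g,\ h^*)\in\mathrm{GL}_A\times\mathrm{GL}_B\times\mathrm{GL}_C,$$
where $h\mapsto h^*$ is inverse transpose up to an inner automorphism. The intertwining integral runs over a unipotent subgroup of this factor. Restricting functions to $\mathrm{SL}_{p+q}$ therefore identifies our operator with the operator $J(z)$ of (1.2) for $\delta=\delta_B\otimes\delta_A$ and $\delta'=\delta_C$, tensored with the identity on the other blocks. Near $s_0$ it is thus
$$L\big(s+e_A+e_B+e_C,\ \varphi(\delta_A)\otimes\varphi(\delta_B)\otimes\varphi(\delta_C)\big)\tag{4.2}$$
times a holomorphic invertible operator.

*Level two.* Here $\langle\lambda,\beta^\vee\rangle=2x-b_j+c_k+c_l>-1/2$, with $k\ne l$. If this is nonpositive, then $b_j>0$ and $c_k,c_l<0$. That forces $n=4$ and
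$$\beta^\vee=(1,1;\ 0,1,1;\ 0,0,1,1).$$
Moreover, all blocks of $\mathrm{GL}_3$ have size one, and $\{3,4\}$ is a union of blocks of $\mathrm{GL}_4$. Hence $\beta^\vee$ is central in $M_0$.

A coroot of $M_\beta$ of level $i>0$ has $\mathrm{GL}_3$-part $(0,i/2,i/2)$, so $i=2$. Its first two $\mathrm{GL}_4$-coordinates vanish, so it equals $\beta^\vee$. The operator therefore comes from $\mathrm{SL}_2$. By (1.2) with $p=q=1$, near $s_0$ it is an abelian $L$-factor times a holomorphic invertible operator.

*Levels three and four.* Each of the three strings contributes more than $-1/2$ to $\langle e,\beta^\vee\rangle$. So $\langle\lambda,\beta^\vee\rangle>3x-3/2\ge0$, and $\beta$ is not low.

We have shown that $J_{Q^+|Q}(s)=c(s)U(s)$, with $U$ holomorphic and invertible near $s_0$. The scalar $c(s)$ is a product of local $L$-factors, and it includes (4.2) for every triple with $x+e_A+e_B+e_C\le0$. Since $J_{Q'|Q^+}(s_0)U(s_0)\neq0$, equation (4.1) shows that $J_v$ and $c$ have poles of the same order at $s_0$.

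The Artin factor in the proposition is the product of (4.2) over all triples $(A,B,C)$. By (I), the factors with $x+e_A+e_B+e_C>0$ are holomorphic at $s_0$, and no factor of $c$ has a zero. The proposition follows. ∎

## 5. The product for GL₂ × GL₃ at every place

In view of Theorem 3.4, the automorphy in Theorem A comes down to the following local theorem.

**Theorem 5.1.** *At a finite place $v$, every pair of irreducible generic representations of $\mathrm{GL}_2(F_v)$ and $\mathrm{GL}_3(F_v)$ is matched.*

We prove it by placing the local pair in a global pair whose product is known. The first step is the classical comparison of functional equations.

**Lemma 5.2.** *Let $\pi_1,\pi_2$ be cuspidal on $\mathrm{GL}_2$ and $\mathrm{GL}_b$, where $b=2$ or $3$. If $\pi_1\boxtimes\pi_2$ is automorphic, then every pair $(\pi_{1v},\pi_{2v})$ is matched.*

*Proof.* By Lemma 3.3 the product is isobaric. By (IX) it suffices to treat a finite place $v$ and a unitary supercuspidal $\tau_3$. Choose a cuspidal $\sigma$ with $\sigma_v=\tau_3$, unramified at the other finite places. The triples $(\pi_{1w},\pi_{2w},\sigma_w)$ with $w\ne v$ are matched. Comparing (1.5) with (1.1) for $(\pi_1\boxtimes\pi_2)\times\sigma$ gives the equality at $v$. ∎

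The next proposition is the dyadic case.

**Proposition 5.3.** *Let $F'/F$ be a cubic extension, and let $v$ be a finite place such that $F'\otimes_FF_v$ is a nonnormal field extension of $F_v$. Let $\pi_2$ be a cuspidal representation attached to $R=\mathrm{Ind}_{F'}^F\theta$, for a Hecke character $\theta$. Let $\pi_1$ be cuspidal on $\mathrm{GL}_2$ and unramified at all finite places other than $v$. Assume that $\varphi_1=\varphi(\pi_{1v})$ is an irreducible representation of the Weil group which is not induced. Then $\pi_1\boxtimes\pi_2$ is automorphic.*

*Proof.* Theorem 3.4 gives an isobaric $\Pi$ with the right component at every place except possibly $v$. Put $\Phi=\varphi(\Pi_v)$ and $\rho=\varphi_1\otimes R_v$. We must show that $\Phi\simeq\rho$.

Let $K$ be the normal closure of $F'$ over $F$, and let $E$ be the quadratic subextension. The group $\mathrm{Gal}(K/F)\simeq S_3$ is also the decomposition group at $v$. Let $g$ generate $\mathrm{Gal}(K/E)$, let $\mu$ be a nontrivial character of that group, and let $\omega$ be the quadratic character of $E_v/F_v$.

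*Step 1: $\Phi$ is $\rho$ or $\rho\otimes\omega$.* We have $R|_E=\mathrm{Ind}_K^E\theta_K$. So the isobaric representations $\Pi_E$ and $I_K^E(\pi_{1,K}\otimes\theta_K)$ agree almost everywhere, and hence everywhere. At $v$ this gives
$$\Phi|_{E_v}\simeq\rho|_{E_v}\simeq\mathrm{Ind}_{K_v}^{E_v}\xi,\qquad\xi=\varphi_1|_{K_v}\otimes\theta_{K,v}.$$
In particular, $\Phi$ has trivial monodromy.

Since $\varphi_1$ is not induced, it is irreducible over $E_v$. Having degree two, it remains irreducible over the cyclic cubic extension $K_v$. Thus $\xi$ is irreducible.

If $\xi^g\not\simeq\xi$, then $\rho|_{E_v}$ is irreducible, and its only extensions are $\rho$ and $\rho\otimes\omega$.

Otherwise $\xi$ extends to a representation $\kappa$ over $E_v$, and
$$\rho|_{E_v}=\kappa\oplus\kappa\mu\oplus\kappa\mu^2.$$
These summands have distinct determinants. The nontrivial element of $\mathrm{Gal}(E_v/F_v)$ permutes them, so it fixes one, which we may take to be $\kappa$. It inverts $\mu$, so it exchanges the other two. Every extension of $\rho|_{E_v}$ is therefore the sum of $\mathrm{Ind}_{E_v}^{F_v}(\kappa\mu)$ and one of the two extensions of $\kappa$. Twisting by $\omega$ exchanges the two possibilities, which proves the claim.

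*Step 2: $\Phi$ is not $\rho\otimes\omega$.* Mackey's formula gives
$$R\otimes R^\vee=\mathrm{Ind}_{F'}^F1\ \oplus\ \mathrm{Ind}_K^F(\theta_K/\theta_K^g)=1\oplus D,$$
where
$$D=\mathrm{Ind}_E^F\big(\mu\oplus\mathrm{Ind}_K^E(\theta_K/\theta_K^g)\big).$$
Only cyclic inductions occur in $D$. So there is an isobaric $\Sigma$ on $\mathrm{GL}_9$ with parameter $R_w\otimes R_w^\vee$ at every place $w$. Also $D_v\otimes\omega\simeq D_v$.

Let $\chi$ be any Hecke character. The Rankin–Selberg pairs
$$\Pi\times(\tilde\pi_2\otimes\chi)\qquad\text{and}\qquad(\pi_1\otimes\chi)\times\Sigma$$
have the same tensor product parameter at every $w\ne v$. By (1.1), their $\gamma$-factors at $v$ agree:
$$\gamma(s,\Phi\otimes R_v^\vee\chi_v)=\gamma(s,\varphi_1\chi_v)\,\gamma(s,\varphi_1\chi_v\otimes D_v).$$
Suppose $\Phi\simeq\rho\otimes\omega$. Then the left side equals $\gamma(s,\varphi_1\omega\chi_v)\,\gamma(s,\varphi_1\chi_v\otimes D_v)$. Cancelling the common factor, we get
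$$\gamma(s,\varphi_1\omega\chi_v)=\gamma(s,\varphi_1\chi_v).$$
By (IV) and a shift of $s$, this holds for every character $\chi_v$. The two parameters $\varphi_1\omega$ and $\varphi_1$ have the same determinant. The converse theorem for $\mathrm{GL}_2(F_v)$ gives $\varphi_1\omega\simeq\varphi_1$. Then $\varphi_1$ is induced from $E_v$, contrary to hypothesis. ∎

*Proof of Theorem 5.1.* By (IX) it suffices to treat unitary supercuspidal representations $\tau_1,\tau_2$ of $\mathrm{GL}_2(F_v)$ and $\mathrm{GL}_b(F_v)$, where $b=2$ or $3$. By Lemma 5.2 we need only find cuspidal $\pi_1,\pi_2$ with these components at $v$ and with automorphic product. We globalize fields, characters and representations by (IV).

If $b=2$, any globalization works, by (III). Let $b=3$.

Suppose one parameter, $\varphi(\tau_i)$, is induced from a character of a cyclic extension. Globalize the extension to a cyclic extension $E/F$ of the same degree, and the character to a Hecke character $\theta$ of $E$. (In degree three, $E$ exists by the Grunwald–Wang theorem.) Take $\pi_i=I_E^F\theta$, and let $\pi_j$ be any cuspidal globalization of the other representation. Then
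$$\pi_1\boxtimes\pi_2=I_E^F(\pi_{j,E}\otimes\theta)$$
at every place, so the product is automorphic.

In the remaining case, $\varphi(\tau_1)$ is not induced. By (I), $v$ divides $2$, and so $\varphi(\tau_2)$ is induced from a character of a cubic extension. That extension is nonnormal, since we are not in the previous case. Globalize the extension and the character to obtain $\pi_2$ by (III); it is cuspidal because $\tau_2$ is supercuspidal. Take $\pi_1$ unramified at the other finite places. Proposition 5.3 now applies. ∎

*Proof of Theorem A.* By Theorems 3.4 and 5.1, $\Pi=\pi_1\boxtimes\pi_2$ is isobaric. For a Hecke character $\eta$, we have $\langle\Pi,\eta\rangle=\langle\pi_2,\tilde\pi_1\otimes\eta\rangle=0$. Hence all $n_i>1$, and the two partitions in the theorem are exactly those having a part equal to $2$.

Let $\sigma$ be cuspidal on $\mathrm{GL}_2$. The representation $\pi_1\boxtimes\tilde\sigma$ is isobaric by (III) and Lemma 3.3. Moreover
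$$\langle\Pi,\sigma\rangle=\langle\pi_1\boxtimes\tilde\sigma,\tilde\pi_2\rangle,$$
since both sides are the order of the pole of the same Euler product. If this number is positive, then $\pi_1\boxtimes\tilde\sigma=\tilde\pi_2\boxplus\eta^{-1}$ for some $\eta$. It follows that $\langle\pi_1\otimes\eta,\sigma\rangle>0$, so $\sigma\simeq\pi_1\otimes\eta$.

Finally, $\pi_1\boxtimes\tilde\pi_1=\mathrm{Ad}(\pi_1)\boxplus1$ and $\mathrm{Ad}(\pi_1)$ is self-dual. So for every $\eta$,
$$\langle\Pi,\pi_1\otimes\eta\rangle=\langle\mathrm{Ad}(\pi_1)\otimes\eta,\pi_2\rangle.\tag{5.1}$$
Thus $\Pi$ has a summand on $\mathrm{GL}_2$ exactly when $\pi_2$ is a twist of $\mathrm{Ad}(\pi_1)$. ∎

## 6. The symmetric cube for GL₂

For completeness we recall the deduction of Theorem B, following [KS2, §6].

If $\pi=I_E^F\theta$ is dihedral and $\theta'$ is the conjugate of $\theta$, then $\mathrm{Sym}^3\pi=I_E^F(\theta^3)\boxplus I_E^F(\theta^2\theta')$.

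Otherwise $\mathrm{Ad}(\pi)$ is cuspidal. By Theorem A and (5.1),
$$\pi\boxtimes\mathrm{Ad}(\pi)=\pi\boxplus\tau,$$
where $\tau$ is isobaric and does not contain $\pi$. For a two-dimensional parameter $\varphi$ we have
$$\varphi\otimes\mathrm{Ad}\,\varphi=\varphi\oplus\big(\mathrm{Sym}^3\varphi\otimes(\det\varphi)^{-1}\big).$$
Cancelling $\varphi$ at each place gives $\mathrm{Sym}^3\pi=\tau\otimes\omega_\pi$, which is automorphic.

Suppose $\tau$ is not cuspidal. It has no summand on $\mathrm{GL}_1$, so it has one on $\mathrm{GL}_2$. By the proof of Theorem A, $\mathrm{Ad}(\pi)\simeq\mathrm{Ad}(\pi)\otimes\eta$ for some $\eta\ne1$, necessarily cubic. Let $E/F$ be the corresponding extension.

By [AC], $\pi_E$ is cuspidal, and $\mathrm{Ad}(\pi_E)$ is a sum of three distinct characters permuted cyclically by $\mathrm{Gal}(E/F)$. Hence $\pi_E$ is dihedral, and its Weil group representation has the four-group as projective image. That representation is Galois invariant, so it extends to a representation $R$ of $W_F$. The cyclic permutation of the three characters makes $R$ tetrahedral. By [La3], $\pi(R)$ exists and has base change $\pi_E$. Therefore $\pi=\pi(R\otimes\eta^i)$ for some $i$, and $\pi$ is tetrahedral. ∎

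A holomorphic form of weight at least two is never tetrahedral, since its archimedean parameter has infinite projective image. Its symmetric cube is therefore cuspidal unless the form is dihedral.
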